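\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Int}{\operatorname{\mathsf{int}}}
\newcommand{\cl}{\operatorname{\mathsf{cl}}}
\newcommand{\dv}[1]{\mathfrak{#1}}
\newcommand{\RO}{\mathcal{RO}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\dev}{\mathsf{DeV}}
\newcommand{\deve}{\mathsf{DeVe}}
\newcommand{\Mdeve}{\mathsf{MDeVe}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\creg}{\mathsf{CReg}}
\newcommand{\KHaus}{\mathsf{KHaus}}
\newcommand{\E}{\mathsf{E}}

\begin{document}

\title[A short proof of de Vries duality for compactifications]
{A short proof of de Vries duality for compactifications and completely regular spaces}
\author{Claude}
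\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bezhanishvili, Morandi, and Olberding states that the category of compactifications is dually equivalent to the category of de Vries extensions. We give a short proof, based on the fact that the de Vries morphisms from the regular open algebra of a compact Hausdorff space $Y$ to the powerset of a set $X$ are the inverse image maps of functions $X\to Y$. De Vries duality is not assumed, but is proved along the way. The duality between completely regular spaces and maximal de Vries extensions follows by the same method.
\end{abstract}

\maketitle

\section{Introduction}

A compact Hausdorff space $Y$ can be recovered from its Boolean algebra $\RO(Y)$ of regular open sets, once we record when the closure of one such set lies inside another. De Vries \cite{deV62} axiomatized the resulting structures and showed that they form a category $\dev$ dual to the category $\KHaus$ of compact Hausdorff spaces. Bezhanishvili, Morandi, and Olberding \cite{BMO} extended this to compactifications by assigning to $e:X\to Y$ the map $e^{-1}:\RO(Y)\to\wp(X)$. Their main theorem \cite[Thm.~5.9]{BMO} is that this assignment is a dual equivalence between the category $\Comp$ of compactifications and the category $\deve$ of de Vries extensions. From it they derive that the category $\creg$ of completely regular spaces is dual to the category $\Mdeve$ of maximal de Vries extensions \cite[Thm.~6.9]{BMO}.

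The proof in \cite{BMO} takes de Vries duality as given. An extension $\dv A\to\dv B$ is dualized to a map from the Stone space of $\dv B$ to the space of ends of $\dv A$, and this map is restricted to the principal ultrafilters. Its image is shown to be dense by using that 1-1 de Vries morphisms have onto duals. Two functors and two natural isomorphisms are then constructed and checked. Dimov, Ivanova-Dimova, and Tholen \cite{DIT} gave another proof of the duality for $\creg$. They develop a categorical method for extending dualities, combine it with projective covers to reprove de Vries duality, and apply it again to obtain a category of ``universal de Vries pairs'' dual to $\creg$. They then show that this intermediate category is equivalent to $\Mdeve$.

Our aim is to prove both theorems directly. We begin by ignoring the topology of $X$ and the conditions that define an extension. One application of compactness shows that, for any set $X$, the de Vries morphisms $\RO(Y)\to\wp(X)$ correspond bijectively to the functions $X\to Y$ (Lemma~\ref{lem: main}). This lemma is used three times. Applied to a de Vries extension, it produces the compactification. Applied to a de Vries morphism $\RO(Y')\to\RO(Y)$ followed by the inclusion of $\RO(Y)$ in $\wp(Y)$, it produces the dual continuous map $Y\to Y'$. Applied to the two paths around a square, it shows that the algebraic square commutes iff the topological one does. Consequently, there is no inverse functor or intermediate category to construct, no naturality to verify, and no need for projective covers or for a description of the duals of 1-1 morphisms.

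As de Vries duality is a special case of the theorem to be proved, we do not quote it. Apart from the definitions of the categories, we use only textbook facts about compact spaces, Boolean algebras, and equivalences of categories. A reader who grants de Vries duality, as is done in \cite{BMO}, needs only Section~\ref{sec: powersets}, Lemma~\ref{lem: star}, and the two paragraphs proving Theorem~\ref{thm: duality}.

What we contribute is the route; the individual steps have antecedents. When $X$ is a singleton, Lemma~\ref{lem: main} identifies points with two-valued de Vries morphisms. This identification goes back to Dimov, and is related to the ultrafilter monad in \cite[Sec.~6]{DIT}; our proof of de Vries' representation theorem adopts that point of view. The lemma is also the analogue for regular open sets of the fact that Hausdorff spaces are sober (see \cite[Ch.~II]{Joh82}). Lemma~\ref{lem: basis} is a form of the standard description of the completion of a Boolean algebra by regular open sets. Lemma~\ref{lem: extensions} is a concrete version of \cite[Thm.~4.5, Lem.~5.4, and Thm.~5.7]{BMO}, and the identity in Lemma~\ref{lem: star} occurs in the proof of \cite[Prop.~5.1]{BMO}. All of these are proved in full below.

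We proceed as follows. Section~\ref{sec: definitions} contains the definitions. In Section~\ref{sec: powersets} we describe the de Vries morphisms into powersets, and in Section~\ref{sec: de Vries} we derive de Vries duality. The duality for $\Comp$ is proved in Section~\ref{sec: duality}, and the duality for $\creg$ in Section~\ref{sec: maximal}.

\section{Compactifications and de Vries extensions} \label{sec: definitions}

In this section we recall the categories involved, in the notation of \cite{BMO}. Completely regular spaces are assumed to be Hausdorff.

\begin{definition}
A \emph{compactification} is an embedding $e:X\to Y$ of a completely regular space as a dense subspace of a compact Hausdorff space. Compactifications are the objects of $\Comp$. A morphism from $e:X\to Y$ to $e':X'\to Y'$ is a pair $(f,g)$ of continuous maps $f:X\to X'$ and $g:Y\to Y'$ with $e'\circ f=g\circ e$. Pairs are composed componentwise.
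\end{definition}

\begin{definition}
A \emph{de Vries algebra} $\dv A=(A,\prec)$ consists of a complete Boolean algebra $A$ and a relation $\prec$ on $A$ such that:
\begin{enumerate}
\item[(DV1)] $1\prec 1$;
\item[(DV2)] if $a\prec b$, then $a\le b$;
\item[(DV3)] if $a\le b\prec c\le d$, then $a\prec d$;
\item[(DV4)] if $a\prec b$ and $a\prec c$, then $a\prec b\wedge c$;
\item[(DV5)] if $a\prec b$, then $\neg b\prec\neg a$;
\item[(DV6)] if $a\prec b$, then $a\prec c\prec b$ for some $c$;
\item[(DV7)] $b=\bigvee_{a\prec b}a$ (equivalently, if $b\ne0$, then $a\prec b$ for some $a\ne0$).
\end{enumerate}
A \emph{de Vries morphism} is a map $\rho$ from one de Vries algebra to another such that:
\begin{enumerate}
\item[(M1)] $\rho(0)=0$;
\item[(M2)] $\rho(a\wedge b)=\rho(a)\wedge\rho(b)$;
\item[(M3)] if $a\prec b$, then $\neg\rho(\neg a)\prec\rho(b)$;
\item[(M4)] $\rho(b)=\bigvee_{a\prec b}\rho(a)$.
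\end{enumerate}
These are the objects and morphisms of the category $\dev$ of \cite{deV62}, whose composition is $(\rho'\star\rho)(b)=\bigvee_{a\prec b}\rho'\rho(a)$.
\end{definition}

By (DV1) and (DV3)--(DV5), each set $\{a\mid a\prec b\}$ is an ideal. By (DV1), (DV2), (M1), and (M3), de Vries morphisms preserve $1$. By an \emph{isomorphism} of de Vries algebras we mean an order isomorphism that preserves and reflects $\prec$. If either factor is an isomorphism, then $\star$ is ordinary composition by (M4).

Two kinds of de Vries algebras will be needed. First, $(B,\le)$ is a de Vries algebra for each complete Boolean algebra $B$, and Boolean homomorphisms between such algebras are de Vries morphisms. Powersets, including the two-element algebra $\two$, always carry this structure. For a map $\alpha:\dv A\to\wp(X)$, axioms (M3) and (M4) read
\[
a\prec b\ \Longrightarrow\ \alpha(\neg a)\cup\alpha(b)=X,
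\qquad\qquad
\alpha(b)=\bigcup_{a\prec b}\alpha(a).
\]

Second, the regular open subsets of a space $Y$, that is, the interiors of its closed sets, form a complete Boolean algebra $\RO(Y)$. In it $U\wedge V=U\cap V$, $\neg U=Y\setminus\cl U$, and $\bigvee_i U_i=\Int\cl\bigcup_i U_i$. We also recall that $\Int\cl$ preserves binary intersections of open sets. Write $U\prec V$ if $\cl U\subseteq V$, or equivalently if $\neg U\cup V=Y$. When $Y$ is compact Hausdorff, regularity gives
\begin{equation} \label{eq: regular}
W=\bigcup\{U\in\RO(Y)\mid \cl U\subseteq W\}\quad\text{for each open }W\subseteq Y.
\end{equation}
In this case $\RO(Y)$ is a basis for $Y$ and a de Vries algebra: (DV6) follows from normality, (DV7) from \eqref{eq: regular}, and the other axioms are immediate.

\begin{remark} \label{rem: composite}
That $\alpha\star\rho$ is a de Vries morphism whenever $\alpha$ and $\rho$ are is part of $\dev$ being a category. As we rely on this when $\alpha$ takes values in a powerset $\wp(X)$, we recall the verification. Let $\tau=\alpha\star\rho$. Then $\tau$ is monotone by (DV3), and satisfies (M1) by (DV2) and (M4) by (DV6). It satisfies (M2) because $a\prec b$ and $a'\prec b'$ imply $a\wedge a'\prec b\wedge b'$. For (M3), given $a\prec b$, choose $c,d$ with $a\prec c\prec d\prec b$. Then $\neg\rho(\neg c)\prec\rho(d)$ and $\neg c\prec\neg a$, so $X=\alpha\rho(\neg c)\cup\alpha\rho(d)\subseteq\tau(\neg a)\cup\tau(b)$.
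\end{remark}

\begin{definition}
A \emph{de Vries extension} is a 1-1 de Vries morphism $\alpha:\dv A\to\dv B$, where $\dv B=(B,\le)$ is complete and atomic and every element of $\dv B$ is a join of meets of elements of $\alpha[\dv A]$. De Vries extensions are the objects of $\deve$. A morphism from $\alpha$ to $\alpha'$ is a pair $(\rho,\sigma)$ consisting of a de Vries morphism and a complete Boolean homomorphism with $\sigma\circ\alpha=\alpha'\star\rho$.
\[
\xymatrix@C4pc{
\dv A \ar[r]^{\alpha} \ar[d]_{\rho} & \dv B \ar[d]^{\sigma} \\
\dv A' \ar[r]_{\alpha'} & \dv B'
}
\]
First components are composed by $\star$ and second components by $\circ$.
\end{definition}

Finally, we recall the two facts that make up Tarski duality. If $\dv B$ is complete and atomic with set of atoms $X$, then $\vartheta(b)=\{x\in X\mid x\le b\}$ defines an isomorphism $\vartheta:\dv B\to\wp(X)$. Each complete Boolean homomorphism $\sigma:\wp(X')\to\wp(X)$ is $f^{-1}$ for a unique function $f:X\to X'$, since the sets $\sigma(\{x'\})$ are pairwise disjoint and cover $X$.

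\section{De Vries morphisms into powersets} \label{sec: powersets}

Throughout this section $Y$ is a compact Hausdorff space. For a function $e$ from a set $X$ to $Y$, we regard $e^{-1}$ as a map $\RO(Y)\to\wp(X)$. The next lemma is our main tool.

\begin{lemma} \label{lem: main}
For each set $X$, the assignment $e\mapsto e^{-1}$ is a bijection from the functions $X\to Y$ to the de Vries morphisms $\RO(Y)\to\wp(X)$.
\end{lemma}

\begin{proof}
The map $e^{-1}$ clearly satisfies (M1) and (M2). It satisfies (M3) because $U\prec V$ means $\neg U\cup V=Y$, and (M4) by \eqref{eq: regular}. Since regular open sets separate the points of $Y$, the map $e^{-1}$ determines $e$.

Now let $\alpha:\RO(Y)\to\wp(X)$ be a de Vries morphism. Fix $x\in X$ and put $F=\{U\mid x\in\alpha(U)\}$. As $\alpha$ preserves $0$, $1$, and $\wedge$, this is a proper filter. By compactness, some $y\in Y$ lies in $\cl U$ for all $U\in F$. We claim that
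\[
V\in F\iff y\in V\qquad\text{for all }V\in\RO(Y).
\]
If $V\in F$, then (M4) gives $U\in F$ with $U\prec V$, so $y\in\cl U\subseteq V$. If $y\in V$, choose $U\prec V$ with $y\in U$. Then $y\notin\cl(\neg U)$, so $\neg U\notin F$, and (M3) gives $V\in F$. This proves the claim, which in turn determines $y$. Setting $e(x)=y$ yields $\alpha=e^{-1}$.
\end{proof}

To recognize regular open algebras we use the following criterion.

\begin{lemma} \label{lem: basis}
Let $A$ be a complete Boolean algebra, $X$ a topological space, and $\alpha:A\to\wp(X)$ a map preserving binary meets. Suppose that $\alpha[A]$ is a basis for $X$, and that $\alpha(a)=\varnothing$ iff $a=0$. Then $\alpha$ is an order isomorphism of $A$ onto $\RO(X)$.
\end{lemma}

\begin{proof}
The map $\alpha$ is monotone. If $a\not\le b$, then $\alpha(a\wedge\neg b)$ is a nonempty subset of $\alpha(a)$ missing $\alpha(b)$, so $\alpha$ reflects order. For $S\subseteq A$, a basic open set $\alpha(b)$ misses $\bigcup\alpha[S]$ iff $b\wedge s=0$ for all $s\in S$, that is, iff $b\le\neg\bigvee S$. Therefore,
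\[
\Int\Bigl(X\setminus\bigcup\alpha[S]\Bigr)=\alpha\Bigl(\neg\bigvee S\Bigr).
\]
As $S$ varies, the left side ranges over $\RO(X)$ and the right side over $\alpha[A]$.
\end{proof}

The topology \emph{induced} on $X$ by a function $e:X\to Y$ consists of the inverse images of open sets. By \eqref{eq: regular}, it has $e^{-1}[\RO(Y)]$ as a basis.

\begin{lemma} \label{lem: extensions}
For a function $e:X\to Y$, the morphism $e^{-1}$ is a de Vries extension iff $e$ is \emph{1-1} and has dense image. In this case $e^{-1}[\RO(Y)]=\RO(X)$, where $X$ has the topology induced by $e$.
\end{lemma}

\begin{proof}
If $e[X]$ is dense, then Lemma~\ref{lem: basis} shows that $e^{-1}$ is 1-1 with image $\RO(X)$. If not, then $e^{-1}(U)=\varnothing$ for some nonempty $U\in\RO(Y)$, so $e^{-1}$ is not 1-1.

Every subset of $X$ is a union of intersections of sets $e^{-1}(U)$ iff every singleton is such an intersection. The least such intersection containing $x$ is the fiber $e^{-1}(\{e(x)\})$. So this condition holds iff $e$ is 1-1.
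\end{proof}

\section{De Vries duality} \label{sec: de Vries}

In this section we prove de Vries duality, treating morphisms first and objects second. For a morphism $g:Y\to Y'$ in $\KHaus$, define $g^*:\RO(Y')\to\RO(Y)$ by $g^*(U)=\Int\cl g^{-1}(U)$.

\begin{lemma} \label{lem: star}
The map $g^*$ is a de Vries morphism, and $e^{-1}\star g^*=(g\circ e)^{-1}$ for every function $e:X\to Y$.
\end{lemma}

\begin{proof}
By continuity, $g^{-1}(U)\subseteq g^*(U)\subseteq g^{-1}(\cl U)$. So \eqref{eq: regular} yields
\begin{equation} \label{eq: star}
g^{-1}(V)=\bigcup_{U\prec V}g^*(U)\qquad\text{for all }V\in\RO(Y').
\end{equation}
Taking inverse images under $e$ in \eqref{eq: star} gives the stated identity, and applying $\Int\cl$ gives (M4). Axiom (M1) is clear, and (M2) holds since $\Int\cl$ preserves binary intersections of open sets. If $U\prec V$, then $g^*(\neg U)\cup g^*(V)\supseteq g^{-1}(\neg U\cup V)=Y$, which is (M3).
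\end{proof}

\begin{theorem}[de Vries] \label{thm: morphisms}
The assignments $Y\mapsto\RO(Y)$ and $g\mapsto g^*$ define a full and faithful contravariant functor $\KHaus\to\dev$.
\end{theorem}

\begin{proof}
Let $\iota=(\mathrm{id}_Y)^{-1}:\RO(Y)\to\wp(Y)$ be the inclusion, and let $\rho:\RO(Y')\to\RO(Y)$ be a de Vries morphism. By Lemma~\ref{lem: main}, $\iota\star\rho=g^{-1}$ for a unique function $g:Y\to Y'$. Thus, $g^{-1}(V)=\bigcup_{U\prec V}\rho(U)$ for $V\in\RO(Y')$. These sets are open, so $g$ is continuous. Applying $\Int\cl$ and (M4) gives $g^*=\rho$. Also, $g^*$ determines $g$, because $\iota\star g^*=g^{-1}$ by Lemma~\ref{lem: star}.

Identities are clearly preserved. For continuous $g:Y\to Y'$ and $h:Y'\to Y''$, Lemma~\ref{lem: star} gives $\iota\star g^*\star h^*=g^{-1}\star h^*=(h\circ g)^{-1}$. So $g^*\star h^*=(h\circ g)^*$ by the previous paragraph.
\end{proof}

\begin{theorem}[de Vries] \label{thm: objects}
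For each de Vries algebra $\dv A=(A,\prec)$ there are a compact Hausdorff space $Y$ and an isomorphism $\zeta:\dv A\to\RO(Y)$.
\end{theorem}

\begin{proof}
Let $Y$ be the set of de Vries morphisms $\dv A\to\two$, and put $\zeta(a)=\{y\in Y\mid y(a)=1\}$. Then $\zeta:\dv A\to\wp(Y)$ is a de Vries morphism, since the axioms can be checked at each point. In particular, $\zeta[A]$ is a basis for a topology on $Y$. Below we view ultrafilters as Boolean homomorphisms into $\two$, and use Remark~\ref{rem: composite}.

Let $y\ne z$ in $Y$, say $y\in\zeta(b)$ and $z\notin\zeta(b)$. By (M4), $y\in\zeta(a)$ for some $a\prec b$, and by (M3), $z$ lies in the disjoint set $\zeta(\neg a)$. So $Y$ is Hausdorff. If $u$ is an ultrafilter of $\wp(Y)$, then $y=u\star\zeta$ is a point of $Y$, and $u$ converges to $y$ because $y(b)\le u(\zeta(b))$ for all $b$. So $Y$ is compact.

The identity map $j:\dv A\to(A,\le)$ is a de Vries morphism by (DV2) and (DV7). Given $b\ne0$, choose a nonzero $a\prec b$ and an ultrafilter $u$ of $A$ with $u(a)=1$. Then $u\star j\in\zeta(b)$, so $\zeta(b)\ne\varnothing$. By Lemma~\ref{lem: basis}, $\zeta$ is an order isomorphism onto $\RO(Y)$, and hence preserves $\neg$.

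If $a\prec b$, then $\zeta(\neg a)\cup\zeta(b)=Y$, so $\zeta(a)\prec\zeta(b)$ in $\RO(Y)$. Conversely, suppose that $\cl\zeta(a)\subseteq\zeta(b)=\bigcup_{c\prec b}\zeta(c)$. This union is directed, so compactness gives $c\prec b$ with $\zeta(a)\subseteq\zeta(c)$. Then $a\le c\prec b$, and so $a\prec b$.
\end{proof}

\section{Duality between $\Comp$ and $\deve$} \label{sec: duality}

We now prove the main theorem. For a compactification $e:X\to Y$, let $\E(e)$ be $e^{-1}:\RO(Y)\to\wp(X)$, which is a de Vries extension by Lemma~\ref{lem: extensions}. For a morphism $(f,g)$ in $\Comp$, let $\E(f,g)=(g^*,f^{-1})$. Recall that a functor is an equivalence if it is full and faithful and each object of its codomain is isomorphic to an object in its image \cite[Thm.~IV.4.1]{Mac71}.

\begin{theorem}[Bezhanishvili, Morandi, Olberding] \label{thm: duality}
$\E:\Comp\to\deve$ is a dual equivalence.
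\end{theorem}

\begin{proof}
Let $e:X\to Y$ and $e':X'\to Y'$ be compactifications. By Theorem~\ref{thm: morphisms} and Tarski duality, $(f,g)\mapsto(g^*,f^{-1})$ is a bijection from the pairs consisting of a function $X\to X'$ and a continuous map $Y\to Y'$ to the pairs consisting of a de Vries morphism $\RO(Y')\to\RO(Y)$ and a complete Boolean homomorphism $\wp(X')\to\wp(X)$. It preserves identities and reverses composition.
\[
\xymatrix@C3pc{
X \ar[r]^{e} \ar[d]_{f} & Y \ar[d]^{g} & \RO(Y') \ar[r]^{(e')^{-1}} \ar[d]_{g^*} & \wp(X') \ar[d]^{f^{-1}} \\
X' \ar[r]_{e'} & Y' & \RO(Y) \ar[r]_{e^{-1}} & \wp(X)
}
\]
The two composites in the right square are $(e'\circ f)^{-1}$ and, by Lemma~\ref{lem: star}, $(g\circ e)^{-1}$. So by Lemma~\ref{lem: main}, the right square commutes iff the left one does. When they commute, $f$ is continuous because $e'$ is an embedding. Thus, $\E$ is a well-defined contravariant functor which is full and faithful.

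Let $\alpha:\dv A\to\dv B$ be a de Vries extension. Take the isomorphisms $\zeta:\dv A\to\RO(Y)$ of Theorem~\ref{thm: objects} and $\vartheta:\dv B\to\wp(X)$ of Tarski duality. Then $(\zeta,\vartheta)$ is an isomorphism from $\alpha$ to the de Vries extension $\vartheta\circ\alpha\circ\zeta^{-1}$. By Lemmas~\ref{lem: main} and~\ref{lem: extensions}, the latter is $e^{-1}$ for a 1-1 function $e:X\to Y$ with dense image. Give $X$ the topology induced by $e$. Then $e$ is a compactification and $\alpha\cong\E(e)$.
\end{proof}

\begin{remark}
The statement of \cite[Thm.~5.9]{BMO} also names a quasi-inverse $\mathsf C$ of $\E$. It is the one determined by the isomorphisms $(\zeta,\vartheta)$ above. Indeed, that quasi-inverse sends $\alpha$ to $e$, where $e(x)(a)=1$ iff $x\le\alpha(a)$. It sends $(\rho,\sigma):\alpha\to\alpha'$ to the pair $(f,g)$ with $f^{-1}\circ\vartheta=\vartheta'\circ\sigma$ and $g^*\circ\zeta=\zeta'\circ\rho$. These equations and \eqref{eq: star} give
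\[
f(x)=\bigwedge\{b\mid x\le\sigma(b)\},\qquad g(y)=y\star\rho.
\]
When each $y$ is replaced by the filter $\{a\mid y(a)=1\}$, these become the formulas defining $\mathsf C$ in \cite{BMO}. The points used there are the \emph{ends}, that is, the maximal proper round filters, where $F$ is \emph{round} if for each $b\in F$ there is $a\in F$ with $a\prec b$. These are the same points. For, in $\RO(Y)$ the filters $\{V\mid y\in V\}$ are proper, round, and pairwise incomparable, and a proper round filter $F$ is contained in the one given by any $y\in\bigcap_{U\in F}\cl U$.
\end{remark}

\section{Maximal de Vries extensions and completely regular spaces} \label{sec: maximal}

We conclude with the duality for $\creg$. We use two standard properties of the Stone-\v{C}ech compactification $s_X:X\to\beta X$ (see \cite[Secs.~3.5 and 3.6]{Eng89}). First, each continuous map from $X$ to a compact Hausdorff space has a unique continuous extension to $\beta X$. Second, a compactification $e:X\to Y$ is \emph{equivalent} to $s_X$, meaning that $e=h\circ s_X$ for a homeomorphism $h$, iff every compactification of $X$ has the form $g\circ e$ with $g$ continuous.

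\begin{definition}
De Vries extensions with the same codomain are \emph{compatible} if they have the same image. An extension $\alpha$ is \emph{maximal} if every extension compatible with it has the form $\alpha\star\delta$ for a de Vries morphism $\delta$. The maximal extensions form a full subcategory $\Mdeve$ of $\deve$.
\end{definition}

Maximality is clearly unaffected by composing $\alpha$ on either side with isomorphisms of de Vries algebras. The next two results are due to Bezhanishvili, Morandi, and Olberding \cite[Thms.~6.4 and 6.9]{BMO}.

\begin{theorem} \label{thm: maximal}
For a compactification $e:X\to Y$, the extension $e^{-1}$ is maximal iff $e$ is equivalent to $s_X$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm: objects}, it suffices to test maximality against extensions $\RO(Z)\to\wp(X)$ with $Z$ compact Hausdorff. By Lemmas~\ref{lem: main} and~\ref{lem: extensions}, these are the maps $c^{-1}$, where $c:X\to Z$ is a 1-1 function with dense image. The image of $c^{-1}$ and the topology induced by $c$ determine each other, since the former is both a basis for the latter and its family of regular open sets. The same holds for $e$. Therefore, $c^{-1}$ is compatible with $e^{-1}$ iff $c$ induces the given topology on $X$, that is, iff $c$ is a compactification of $X$.

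By Theorem~\ref{thm: morphisms}, the de Vries morphisms $\RO(Z)\to\RO(Y)$ are the maps $g^*$ with $g:Y\to Z$ continuous. By Lemmas~\ref{lem: star} and~\ref{lem: main}, $c^{-1}=e^{-1}\star g^*$ iff $c=g\circ e$. Thus, $e^{-1}$ is maximal iff every compactification of $X$ has the form $g\circ e$ with $g$ continuous.
\end{proof}

\begin{theorem} \label{thm: creg}
The categories $\creg$ and $\Mdeve$ are dually equivalent.
\end{theorem}

\begin{proof}
Each continuous map $X\to X'$ is the first component of exactly one morphism $s_X\to s_{X'}$ in $\Comp$. So $X\mapsto s_X$ defines a full and faithful functor $\creg\to\Comp$. By Theorems~\ref{thm: duality} and~\ref{thm: maximal}, its composite with $\E$ is a full and faithful contravariant functor $\creg\to\Mdeve$. If $\alpha$ is maximal, then so is the isomorphic extension $\E(e)=\vartheta\circ\alpha\circ\zeta^{-1}$ found in the proof of Theorem~\ref{thm: duality}. By Theorem~\ref{thm: maximal}, $e:X\to Y$ is equivalent to $s_X$, hence isomorphic to it in $\Comp$. Thus, $\alpha\cong\E(s_X)$.
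\end{proof}

\begin{thebibliography}{9}

\bibitem{BMO}
G.~Bezhanishvili, P.~J.~Morandi, and B.~Olberding, \emph{De Vries duality for compactifications and completely regular spaces}, arXiv:1804.03210, 2018.

\bibitem{deV62}
H.~de Vries, \emph{Compact spaces and compactifications. An algebraic approach}, Ph.D. thesis, University of Amsterdam, 1962.

\bibitem{DIT}
G.~Dimov, E.~Ivanova-Dimova, and W.~Tholen, \emph{Categorical extension of dualities: From Stone to de Vries and beyond, I}, arXiv:1906.06177, 2019.

\bibitem{Eng89}
R.~Engelking, \emph{General topology}, second ed., Heldermann Verlag, Berlin, 1989.

\bibitem{Joh82}
P.~T.~Johnstone, \emph{Stone spaces}, Cambridge University Press, Cambridge, 1982.

\bibitem{Mac71}
S.~Mac Lane, \emph{Categories for the working mathematician}, Springer-Verlag, New York, 1971.

\end{thebibliography}

\end{document}
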